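\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate,natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\id}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
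\newcommand{\axiom}[2]{\par\medskip\noindent\hspace{1em}(#1) #2\par\medskip}

\title{Aggregate-then-evaluate preferences\\ without an exogenous source of risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Choquet aggregate-then-evaluate (ATE) model, a continuous capacity turns each act into a distribution, which is then evaluated by a continuous and strictly monotone statistic. Van Oosten and Wang axiomatized this model under the assumption that an atomless probability is given on a $\sigma$-algebra of unambiguous events. We remove this assumption. On an arbitrary measurable space, the model is characterized by monotonicity, continuity, and cumulative dominance for sequences of acts. The natural conjecture that ordinary cumulative dominance suffices is false: it holds on a given space if and only if that space carries no atomless continuous subadditive capacity. For preferences that satisfy a version of Savage's small-event axiom, cumulative dominance can be replaced by a local axiom on swaps of two adjacent outcomes. We also determine exactly how far the capacity and the statistic are identified.
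\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

\citet{S54} derived probability and utility from preferences over acts, taking no probabilities as given. His theory has been relaxed in two directions that keep this feature. \citet{G87} replaced the probability by a capacity, obtaining a purely subjective version of the Choquet expected utility model of \citet{S89} and accommodating the choices described by \citet{E61}. \citet{MS92} kept the probability and allowed the distribution of an act to be evaluated by a general monotone functional.

The Choquet aggregate-then-evaluate (ATE) model of \citet{VW25a} makes both relaxations. The decision maker (DM) uses a continuous capacity $\mu$ to assign to an act $X$ the distribution $\fD_\mu(X)$ with survival function $x\mapsto\mu(X>x)$. She then evaluates this distribution by a statistic $\gamma$, that is, a continuous and strictly monotone functional on distributions. Thus
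\begin{equation}\label{eq:rep}
X\succsim Y\iff \gamma(\fD_\mu(X))\ge\gamma(\fD_\mu(Y)).
\end{equation}
The main result of \citet[Theorem 2]{VW25a} axiomatizes \eqref{eq:rep} when an atomless probability is supplied on a prescribed $\sigma$-algebra of unambiguous events. This exogenous source calibrates the capacity and ensures that every distribution is generated by an act. It also restricts the scope of the result. The theorem does not apply to the three states of an Ellsberg urn unless a randomizing device is added, or to a DM who regards all nontrivial events as ambiguous.

The purpose of this paper is to axiomatize the same model from preferences alone. There are three main results.
\begin{enumerate}
\item On every measurable space, \eqref{eq:rep} is equivalent to three regularity axioms together with cumulative dominance for sequences of acts (Theorem \ref{th:general}). No structural assumption is made.
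\item Cumulative dominance for single acts suffices if and only if the space carries no atomless continuous subadditive capacity (Theorem \ref{th:spaces}). In particular, it suffices on a standard Borel space if and only if the space is countable.
\item Under a version of Savage's axiom P6, it suffices to compare acts that differ by a swap of two adjacent outcomes (Theorem \ref{th:swap}). This is a counterpart for capacities of the theorem of \citet{MS92}.
\end{enumerate}
The theorem of \citet{VW25a} is recovered as a special case in Section \ref{sec:scale}.

Cumulative dominance is due to \citet{SW92}. \citet{SW94} used it, for finite-valued acts, to derive a capacity without committing to a particular decision model. The idea that it makes the value of an act a function of the distribution induced by a capacity is theirs. Our first two theorems address the further question of whether that function is the restriction of a statistic. For additive beliefs, characterizations through cumulative dominance were given by \citet{SW00} and, for incomplete observations, by \citet{E26}. Other recent extensions of Choquet expected utility rely on an exogenous source \citep{VW25b} or on objective lotteries \citep{O26}. Our proofs use the extension theory of \citet{N65} and \citet{EH21}, and ideas on continuous submeasures from \citet{BGJ98} and \citet{BH01}.

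Section \ref{sec:prelim} fixes the setting. Section \ref{sec:general} treats arbitrary state spaces and contains Theorems \ref{th:general} and \ref{th:spaces}. Section \ref{sec:rich} studies richness conditions stated in terms of preferences and contains Theorem \ref{th:swap}. Section \ref{sec:con} concludes, and the proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Capacities, distributions, and statistics}

Let $(\Omega,\F)$ be a measurable space with $\Omega\ne\varnothing$. An \emph{act} is a bounded measurable real function on $\Omega$, and $\X$ is the set of acts. Real numbers are treated as constant acts. A sequence of acts is \emph{bounded} if it is bounded in the supremum norm $\|\cdot\|$. The word ``increasing'' is used in the weak sense.

A \emph{capacity} is an increasing function $\mu:\F\to[0,1]$ with $\mu(\varnothing)=0$ and $\mu(\Omega)=1$. It is \emph{continuous} if it is continuous along increasing and along decreasing sequences of events. In that case
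\begin{equation}\label{eq:fatou}
\mu(\liminf A_n)\le\liminf\mu(A_n)\le\limsup\mu(A_n)\le\mu(\limsup A_n)
\end{equation}
for every sequence of events. A \emph{distortion function} is an increasing homeomorphism of $[0,1]$.

For $k\in\N$, let $\D_k$ be the set of Borel probability measures on $\R$ supported in $[-k,k]$, and let $\D=\bigcup_k\D_k$. For $Q\in\D$, write $S_Q(x)=Q((x,\infty))$ and denote the mean by $\E(Q)$. We order $\D$ by first-order stochastic dominance: $Q\ge P$ means $S_Q\ge S_P$, and $Q>P$ means in addition $Q\ne P$. The metric
\[
w(P,Q)=\int_\R|S_P(x)-S_Q(x)|\dd x
\]
induces weak convergence on each $\D_k$. Hence $\D_k$ is compact and its order is closed. The notation $Q_n\to Q$ always means convergence within some $\D_k$.

A \emph{weak statistic} is an increasing function $\gamma:\D\to\R$ that is continuous on each $\D_k$. A \emph{statistic} is a strictly increasing weak statistic. It is a \emph{certainty-equivalent statistic} if $\gamma(\delta_c)=c$ for every Dirac measure $\delta_c$.

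For a continuous capacity $\mu$, define $\fD_\mu:\X\to\D$ by $S_{\fD_\mu(X)}(x)=\mu(X>x)$. The left limit of this function at $x$ is $\mu(X\ge x)$. The mapping $\fD_\mu$ is increasing, and $\fD_\mu(f(X))$ is the pushforward $f_\#\fD_\mu(X)$ for every continuous increasing $f$. By \eqref{eq:fatou}, $\fD_\mu(X_n)\to\fD_\mu(X)$ whenever a bounded sequence $X_n$ converges pointwise to $X$.

\subsection{The Savage setting}

A \emph{preference relation} $\succsim$ is a complete and transitive relation on $\X$. The symmetric and asymmetric parts of a relation are denoted by $\simeq$ and $\succ$. For events, $A\succsim B$ stands for $\id_A\succsim\id_B$. We call $\succsim$ a \emph{Choquet ATE preference relation} if \eqref{eq:rep} holds for a statistic $\gamma$ and a continuous capacity $\mu$. We call it \emph{regular} if it satisfies the following axioms.
\axiom{M}{Monotonicity: If $X\ge Y$, then $X\succsim Y$.}
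\axiom{SC}{Strict ordering of constants: If $a,b\in\R$ and $a>b$, then $a\succ b$.}
\axiom{C}{Continuity: For each $X$, the sets $\{Y:Y\succsim X\}$ and $\{Y:X\succsim Y\}$ are closed under pointwise limits of bounded sequences.}

\begin{proposition}\label{pr:basic}
\begin{enumerate}[(i)]
\item If $\succsim$ is regular, then every act $X$ is indifferent to a unique constant $V(X)$. The functional $V$ represents $\succsim$ and is continuous along bounded pointwise convergent sequences. The function $\nu(A)=V(\id_A)$ is a continuous capacity.
\item Every Choquet ATE preference relation is regular and satisfies $V=\gamma\circ\fD_\nu$ for some certainty-equivalent statistic $\gamma$. The capacities that occur in its representations \eqref{eq:rep} are exactly the $g\circ\nu$ with $g$ a distortion function.
\end{enumerate}
\end{proposition}

We call $\nu$ the \emph{betting capacity}, and we keep the symbols $V$ and $\nu$ for these objects.

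Write $X\succsim^*Y$ if $\{X>x\}\succsim\{Y>x\}$ for all $x\in\R$. For regular preferences this means $\fD_\nu(X)\ge\fD_\nu(Y)$. We use two forms of cumulative dominance.
\axiom{CD}{Cumulative dominance: If $X\simeq^*Y$, then $X\simeq Y$.}
\axiom{SCD}{Strict cumulative dominance: If $X\succsim^*Y$, then $X\succsim Y$; if $X\succ^*Y$, then $X\succ Y$.}

\subsection{The setting with an exogenous source}\label{sec:source}

An \emph{exogenous source} is a sub-$\sigma$-algebra $\G\subseteq\F$ with an atomless probability measure $\p$ on $\G$. It allows two more axioms to be stated, both for $\G$-measurable acts $X,Y$.
\axiom{RC}{Risk conformity: If $X$ and $Y$ have the same law under $\p$, then $X\simeq Y$.}
\axiom{SRM}{Strict risk monotonicity: If $\p(X\ge Y)=1$ and $\p(X>Y)>0$, then $X\succ Y$.}
Given an exogenous source, \citet[Theorem 2]{VW25a} prove that (M), (RC), (SRM), (C), and (CD) hold if and only if \eqref{eq:rep} holds for a statistic $\gamma$ and a continuous capacity $\mu$ that agrees with $\p$ on $\G$. This $\mu$ is unique, and $\gamma$ is ordinally unique.

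\section{Axioms and representation on an arbitrary state space}\label{sec:general}

\subsection{Cumulative dominance in the limit}

Under regularity and (SCD), the value $V(X)$ is a strictly increasing function of $\fD_\nu(X)$. This function is defined only on the range of $\fD_\nu$, which need not be closed. A statistic must also be continuous and strictly increasing at limit points of the range. We therefore apply cumulative dominance to sequences.

Let $\bX=(X_n)$ and $\bY=(Y_n)$ be bounded sequences of acts. Write $\bX\succsim\bY$ if there are no constants $a<b$ such that $Y_n\succsim b$ and $a\succsim X_n$ for infinitely many $n$. For regular preferences, this says that $\liminf(V(X_n)-V(Y_n))\ge0$: any advantage of $Y_n$ over $X_n$ vanishes in the limit. Write $\bX\succsim^*\bY$ if
\[
\bigl(\id_{\{X_n>x\}}\bigr)_{n\in\N}\succsim\bigl(\id_{\{Y_n>y\}}\bigr)_{n\in\N}\qquad\text{for all }x<y.
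\]
\axiom{LCD}{Limit cumulative dominance: For all bounded sequences $\bX,\bY$, if $\bX\succsim^*\bY$, then $\bX\succsim\bY$; if $\bX\succ^*\bY$, then $\bX\succ\bY$.}
For regular preferences, the restriction of (LCD) to constant sequences is (SCD).

\begin{theorem}\label{th:general}
Let $(\Omega,\F)$ be any measurable space. For a preference relation $\succsim$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\succsim$ satisfies Axioms (M), (SC), (C), and (LCD).
\item $\succsim$ is a Choquet ATE preference relation.
\item $\succsim$ extends to a preference relation over acts on $\Omega\times[0,1]$ that satisfies (M), (RC), (SRM), (C), and (CD), where the exogenous source is the second coordinate with Lebesgue measure.
\end{enumerate}
\end{theorem}

Part (iii) gives (LCD) a behavioral meaning. A DM with regular preferences satisfies it exactly when she could be given a randomizing device and obey the axioms of Section \ref{sec:source} without revising any of her earlier choices.

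Proposition \ref{pr:basic} identifies the capacity up to a distortion. To describe what is identified about the statistic, let
\[
\K=\{Q\in\D:\ \fD_\nu(X_n)\to Q\text{ for some bounded sequence }(X_n)\}.
\]

\begin{proposition}\label{pr:ident}
Let $\succsim$ be a Choquet ATE preference relation, and let $\Gamma$ be the set of statistics $\gamma$ with $V=\gamma\circ\fD_\nu$. All members of $\Gamma$ have the same restriction $\gamma_0$ to $\K$. For $Q\notin\K$, the set $\{\gamma(Q):\gamma\in\Gamma\}$ is the nonempty open interval
\[
\Bigl(\max_{P\in\K,\,P\le Q}\gamma_0(P),\ \min_{P\in\K,\,P\ge Q}\gamma_0(P)\Bigr).
\]
In particular, $\Gamma$ is a singleton if and only if $\K=\D$.
\end{proposition}

\subsection{When ordinary cumulative dominance suffices}

One would like to replace (LCD) by (SCD) in Theorem \ref{th:general}. Whether this is possible depends on the state space, and the spaces that allow it can be described exactly.

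A \emph{Maharam capacity} is a continuous capacity $m$ with $m(A\cup B)\le m(A)+m(B)$ for all events $A,B$; it is a normalized Maharam submeasure. An \emph{atom} of $m$ is an event $A$ with $m(A)>0$ such that each event $B\subseteq A$ satisfies $m(B)=0$ or $m(A\setminus B)=0$. We call $m$ \emph{atomless} if it has no atom.

\begin{theorem}\label{th:spaces}
For a measurable space $(\Omega,\F)$, the following are equivalent.
\begin{enumerate}[(i)]
\item Axioms (M), (SC), (C), and (SCD) characterize the Choquet ATE preference relations.
\item Every preference relation satisfying these axioms has a representation \eqref{eq:rep} with a continuous capacity and a weak statistic.
\item There is no atomless Maharam capacity on $(\Omega,\F)$.
\end{enumerate}
In particular, a standard Borel space has these properties if and only if it is countable.
\end{theorem}

Part (ii) shows that the failure of (SCD) is not caused by the strict monotonicity in the definition of a statistic. In the counterexample, one state always carries positive decision weight, but this weight can be made arbitrarily small by rearranging the other states. Along suitable acts, the influence of that state on the DM stays bounded away from zero while its weight vanishes. These acts do not converge pointwise, so (C) does not exclude such behavior.

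\section{Subjective richness and a local axiom}\label{sec:rich}

Theorem \ref{th:spaces} concerns all preferences on a given space. For an individual preference relation, simpler axioms suffice if her bets are sufficiently rich. This richness can be expressed without probabilities.

\subsection{Scales}\label{sec:scale}

An act $U$ is a \emph{scale} if $\{U>t\}\simeq\{U\ge t\}$ for all $t\in\R$. The events generated by a scale may be ambiguous, since the definition imposes no additivity on them.

\begin{proposition}\label{pr:scale}
Let $\succsim$ be regular and have a scale $U$. Then $\fD_\nu$ is onto $\D$, and (CD) holds if and only if $V=\gamma\circ\fD_\nu$ for a weak statistic $\gamma$. This $\gamma$ is unique. It is a statistic if and only if $X\succ^*Y$ implies $X\succ Y$ for all acts $X,Y$ that are increasing functions of $U$.
\end{proposition}

\begin{remark}\label{re:source}
Proposition \ref{pr:scale} yields the representation and uniqueness quoted in Section \ref{sec:source}. Assume the five axioms there, and let $U:\Omega\to(0,1)$ be $\G$-measurable and uniform under $\p$. Then $\succsim$ is regular, and $U$ is a scale by (RC). Hence $g(p)=\nu(U>1-p)$ is continuous. It is strictly increasing by (SRM), and $\nu=g\circ\p$ on $\G$ by (RC). If $f_1,f_2$ are bounded and increasing and $f_1(U)\succ^*f_2(U)$, then the law of $f_1(U)$ under $\p$ strictly dominates that of $f_2(U)$. Since $f_1,f_2$ agree almost everywhere with the corresponding quantile functions, (SRM) gives $f_1(U)\succ f_2(U)$. Thus $\succsim$ is a Choquet ATE preference relation. By Proposition \ref{pr:basic}, $\mu=g^{-1}\circ\nu$ is the only representing capacity that agrees with $\p$ on $\G$. The statistic is ordinally unique because $\fD_\mu$ is onto.
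\end{remark}

\subsection{Swapping adjacent outcomes}

Cumulative dominance compares acts whose level sets may all be different. We now derive it from an axiom in which only one level set changes. The richness condition that we need is a version of Savage's P6 for bets.
\axiom{F}{Fineness: If $c\in\R$ and $c\succ\id_A$, then $\Omega$ has a finite partition into events $E_1,\dots,E_n$ such that $c\succ\id_{A\cup E_i}$ for all $i$.}
For $x>y$, say that $X$ and $Y$ \emph{differ by an $(x,y)$-swap} if neither takes a value in the interval $(y,x)$, and $\{X(\omega),Y(\omega)\}=\{x,y\}$ whenever $X(\omega)\ne Y(\omega)$.
\axiom{AS}{Adjacent swaps: If $X$ and $Y$ differ by an $(x,y)$-swap, then
\[
X\succsim Y\iff\{X\ge x\}\succsim\{Y\ge x\}.
\]}
To interpret (AS), let $A=\{X>Y\}$, let $B=\{Y>X\}$, and let $H$ be the event on which both acts pay at least $x$. The strong comparative probability axiom of \citet{MS92} makes the choice between $X$ and $Y$ depend on $A$ and $B$ only. Axiom (AS) makes it depend on $A\cup H$ and $B\cup H$, and it applies only to adjacent outcomes. It is a special case of (SCD). It holds trivially when $X$ and $Y$ are indicators, so it allows the Ellsberg choices.

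A capacity $\mu$ is \emph{convex-ranged} \citep{G87} if, for all events $A\subseteq C$ and all $p\in[\mu(A),\mu(C)]$, there is an event $B$ with $A\subseteq B\subseteq C$ and $\mu(B)=p$.

\begin{theorem}\label{th:swap}
A preference relation satisfies Axioms (M), (SC), (C), (F), and (AS) if and only if it has a representation \eqref{eq:rep} with a statistic $\gamma$ and a convex-ranged continuous capacity $\mu$. The capacity is unique up to a distortion function, and, given $\mu$, the statistic is ordinally unique.
\end{theorem}

The main step of the proof joins any two finite-valued acts with the same distribution by finitely many adjacent swaps, each of which preserves the distribution. Without (F), the remaining axioms do not imply \eqref{eq:rep}, by Theorem \ref{th:spaces}. Nor can (AS) be restricted to acts with a fixed number of outcomes.

\begin{example}
Let $\Omega=[0,1]$ with its Borel sets, and fix $k\ge2$. Let $d(X)$ be the $L^1$ distance from $X$ to the set of acts with at most $k$ values, and put
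\[
V(X)=\int_0^1X(\omega)\dd\omega+\frac14\min\{1,d(X)\}\sin\Bigl(\int_0^{1/2}X(\omega)\dd\omega\Bigr).
\]
The second term is $1/2$-Lipschitz in $L^1$ and vanishes on acts with at most $k$ values. The preference is therefore regular, satisfies (F), and satisfies (AS) for such acts. Its betting capacity is Lebesgue measure. The acts $X(\omega)=\omega$ and $Y(\omega)=1-\omega$ have the same distribution and $d(X)=d(Y)>0$, but $V(X)<V(Y)$. Hence (CD) fails.
\end{example}

\section{Conclusion}\label{sec:con}

The Choquet ATE model can be derived from preferences on any measurable space. In the axiomatization of \citet{VW25a}, the exogenous source selects one capacity from a class of distortions, and it makes every distribution attainable. Without the source, the capacity is identified up to that class, and the statistic is identified on the limits of attainable distributions. Cumulative dominance must in general be extended to these limits. This extension is unnecessary on the spaces described in Theorem \ref{th:spaces}, and for a DM who has a scale. Under fineness, adjacent swaps already determine the model.

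\newpage
\appendix
\begin{center}\Large Appendices: Auxiliary results and proofs\end{center}

Appendices \ref{ap:ext} and \ref{ap:cap} contain lemmas that do not involve preferences. The remaining appendices prove the results of the main text.

\section{Extending statistics}\label{ap:ext}

We use the following theorem of \citet{N65}: in a compact Hausdorff space with a closed partial order, every continuous increasing real function on a closed subset has a continuous increasing extension to the whole space. The first step of the next proof is a special case of the results of \citet{EH21}; we include the short argument.

Let $t_k(x)=\max\{-k,\min\{x,k\}\}$ and $\tau_kQ=(t_k)_\#Q$.

\begin{lemma}\label{le:ext}
Let $\mathcal C\subseteq\D$ be nonempty, and let $k_0\in\N$. Suppose that, for all $k\ge k_0$, the set $\mathcal C\cap\D_k$ is compact and $\tau_k\mathcal C\subseteq\mathcal C$. Then every strictly increasing $f:\mathcal C\to\R$ that is continuous on each $\mathcal C\cap\D_k$ extends to a statistic.
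\end{lemma}

\begin{proof}
First let $\mathcal L\subseteq\D_k$ be nonempty and compact, and let $h:\mathcal L\to\R$ be continuous and strictly increasing. We extend $h$ to $\D_k$ with the same properties. Choose $a<\min h$ and $b>\max h$. Given $P<Q$ in $\D_k$, assign to $P$ and $Q$ the respective values
\[
\max\bigl(\{a\}\cup\{h(P'):P'\in\mathcal L,\ P'\le P\}\bigr),\qquad
\min\bigl(\{b\}\cup\{h(Q'):Q'\in\mathcal L,\ Q'\ge Q\}\bigr).
\]
The extrema are attained, so the first value is strictly smaller than the second. This defines a continuous increasing extension of $h$ to $\mathcal L\cup\{P,Q\}$. By Nachbin's theorem and truncation, $h$ has a continuous increasing extension $\D_k\to[a,b]$ that is strictly larger at $Q$ than at $P$. The same strict inequality holds for all pairs near $(P,Q)$. The space $\{(P,Q)\in\D_k^2:P<Q\}$ is Lindel\"of, so countably many such extensions $h_j$ separate all of its pairs. Then $\sum_{j\ge1}2^{-j}h_j$ is the required extension.

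Now extend $f$ successively to $\mathcal C\cup\D_k$ for $k=k_0,k_0+1,\dots$. Let $\mathcal C'$ be the domain before step $k$. It is stable under $\tau_k$. Apply the previous paragraph to $\mathcal L=\mathcal C'\cap\D_k$ to define $f$ on $\D_k$. The extended function is continuous on each $(\mathcal C'\cup\D_k)\cap\D_j$, which is a union of two closed sets on which it is continuous.

To check strict monotonicity, it suffices to compare $P\in\mathcal C'\setminus\D_k$ with $Q\in\D_k$. If $P<Q$, then $P$ has no mass above $k$, so $P<\tau_kP\le Q$. Since $\tau_kP\in\mathcal C'\cap\D_k$, we get $f(P)<f(\tau_kP)\le f(Q)$. The case $P>Q$ is symmetric. The union of the extensions is a statistic.
\end{proof}

\section{Fine capacities and Maharam capacities}\label{ap:cap}

Call a continuous capacity $\mu$ \emph{fine} if, for every event $A$ and $\eps>0$, there is a finite partition of $\Omega$ into events $E_i$ with $\mu(A\cup E_i)<\mu(A)+\eps$ for all $i$. A regular preference relation satisfies (F) exactly when $\nu$ is fine.

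We will repeatedly use the following observation. For a continuous capacity $\mu$ and an event $N$, the events $A$ with $\mu(A\cup N)=\mu(A)$ form a monotone class. So if this identity holds on an algebra, it holds on the generated $\sigma$-algebra.

\begin{lemma}\label{le:diffuse}
Let $\mu$ be a continuous capacity.
\begin{enumerate}[(i)]
\item Suppose that $\mu$ is fine. Any finitely many events lie in a $\sigma$-algebra $\cH\subseteq\F$ for which there is an $\cH$-measurable $U:\Omega\to(0,1)$ with $\mu(A\cup\{U=t\})=\mu(A)$ for all $A\in\cH$ and $t\in\R$. Consequently, $\mu(A_n)\to\mu(A)$ whenever $A_n,A\in\cH$ and $\id_{A_n}\to\id_A$ outside finitely many sets $\{U=t\}$.
\item $\mu$ is fine if and only if it is convex-ranged.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By countably many enlargements, choose a countable algebra $\A=\{H_1,H_2,\dots\}$ that contains the given events and, for each $A\in\A$ and $n\in\N$, the cells of a partition witnessing fineness for $A$ and $1/n$. Put $\cH=\sigma(\A)$ and $U=1/4+\sum_{j\ge1}3^{-j}\id_{H_j}$. Every $\id_{H_j}$ is constant on $\{U=t\}$, so this set lies in a single cell of each of these partitions. Thus $\mu(A\cup\{U=t\})=\mu(A)$ for $A\in\A$, and hence for $A\in\cH$. For the last assertion, let $N$ be the union of the exceptional sets. By \eqref{eq:fatou}, $\mu(A_n)=\mu(A_n\cup N)\to\mu(A\cup N)=\mu(A)$.

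(ii) If $\mu$ is fine and $A\subseteq C$, apply (i) to $A$ and $C$. The function $t\mapsto\mu(A\cup(C\cap\{U\le t\}))$ runs continuously from $\mu(A)$ to $\mu(C)$.

Conversely, let $\mu$ be convex-ranged, and fix $A$ and $\eps$. Suppose that disjoint events $E_1,\dots,E_{n-1}$ have been chosen, and let $R$ be the complement of their union. If $\mu(A\cup R)\ge\mu(A)+\eps$, choose $E_n\subseteq R$ with $\mu(A\cup E_n)=\mu(A)+\eps/2$. The process stops, because an infinite disjoint sequence would satisfy $\mu(A\cup E_n)\to\mu(A)$ by \eqref{eq:fatou}. The chosen events and the last $R$ form the required partition.
\end{proof}

Given $p_1<\dots<p_k$ in $[0,1]$ and an event $L$, a \emph{chain above $L$} is a tuple of events $L\subseteq A_1\subseteq\dots\subseteq A_k$ with $\mu(A_i)=p_i$ for all $i$. Two such chains are \emph{linked} if they are joined by a finite sequence of chains above $L$, each differing from the preceding one in at most one position.

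\begin{lemma}\label{le:link}
If $\mu$ is fine, then any two chains above $L$ with the same levels $p_1<\dots<p_k$ are linked.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $L$ simultaneously. The case $k=1$ is trivial. Let $k\ge2$, and let the chains be $(A_i)$ and $(B_i)$. We first construct events $A_1=C_0,C_1,\dots,C_r=B_1$ with
\begin{equation}\label{eq:path}
L\subseteq C_j,\qquad \mu(C_j)=p_1,\qquad \mu(C_{j-1}\cup C_j)\le p_2,\qquad j=1,\dots,r.
\end{equation}
Apply Lemma \ref{le:diffuse}(i) to $L,A_1,B_1$. For $s,t\in[0,2]$, put
\[
C(s,t)=L\cup(A_1\cap\{U>s\})\cup(B_1\cap\{U\le t\}),\qquad \Phi(s,t)=\mu(C(s,t)).
\]
The function $\Phi$ is jointly continuous, decreasing in $s$, and increasing in $t$. Choose $\eta\in(0,1)$ with $\Phi(s,t+\eta)-\Phi(s,t)\le p_2-p_1$ for all $s,t\in[0,1]$.

Start at $C(0,0)=A_1$. If $s,t<1$ and $\Phi(s,t)=p_1$, then $\Phi(s+\eta,t)\le p_1\le\Phi(s,t+\eta)$. So some point $(s',t')$ on the segment between $(s+\eta,t)$ and $(s,t+\eta)$ has $\Phi(s',t')=p_1$. Both $C(s,t)$ and $C(s',t')$ lie in $C(s,t+\eta)$, which has capacity at most $p_2$. Move to $(s',t')$. Each move increases $s+t$ by $\eta$, so eventually $s\ge1$ or $t\ge1$. Then $C(s,t)\subseteq B_1$ or $C(s,t)\supseteq B_1$, and we may append $B_1$. This proves \eqref{eq:path}.

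Since $\mu$ is convex-ranged, for $j=1,\dots,r$ there is a chain $\mathbf G_j$ above $C_{j-1}\cup C_j$ with levels $p_2,\dots,p_k$. Put $\mathbf G_0=(A_2,\dots,A_k)$ and $\mathbf G_{r+1}=(B_2,\dots,B_k)$. For $j=0,\dots,r$, the induction hypothesis above $C_j$ links $(C_j,\mathbf G_j)$ to $(C_j,\mathbf G_{j+1})$. For $j=1,\dots,r$, the chains $(C_{j-1},\mathbf G_j)$ and $(C_j,\mathbf G_j)$ differ in at most one position. Concatenating these steps links $(A_i)$ to $(B_i)$.
\end{proof}

A Maharam capacity $m$ is countably subadditive. By \eqref{eq:fatou}, it tends to zero along disjoint sequences. In particular, every disjoint family of events of positive capacity is countable.

The next lemma follows the approach to submeasures of \citet{BGJ98} and \citet{BH01}. We prove the form that we need.

\begin{lemma}\label{le:control}
Let $\mu$ be a continuous capacity, and let $\cH\subseteq\F$ be a countably generated $\sigma$-algebra. There is a Maharam capacity $m$ on $\F$ such that $\mu(A\cup N)=\mu(A)$ whenever $A\in\cH$ and $m(N)=0$.
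\end{lemma}

\begin{proof}
For finite $\mathcal S\subseteq\F$ and $\eps>0$, call
\[
\W(\mathcal S,\eps)=\{E\in\F:\mu(A\cup E)<\mu(A)+\eps\text{ for all }A\in\mathcal S\}
\]
a \emph{basic family}. A basic family is closed under taking measurable subsets, and it contains $E_n$ for large $n$ whenever $E_n\downarrow\varnothing$. The intersection of two basic families contains a third.

We claim that for each basic family $\W=\W(\mathcal S,\eps)$ there is a basic family such that the union of any three of its members lies in $\W$. Suppose not. Let $\A_0$ be the algebra generated by $\mathcal S$. Given a finite algebra $\A_{n-1}$, choose $E_n^1,E_n^2,E_n^3\in\W(\A_{n-1},2^{-n})$ whose union $E_n$ is not in $\W$. Let $\A_n$ be generated by $\A_{n-1}$ and these three events. For $A\in\A_{k-1}$, telescoping and continuity give
\[
\mu\Bigl(A\cup\bigcup_{n\ge k}E_n^i\Bigr)\le\mu(A)+2^{1-k},\qquad i=1,2,3.
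\]
Hence $N^i=\limsup_nE_n^i$ satisfies $\mu(A\cup N^i)=\mu(A)$ for all $A\in\bigcup_n\A_n$, and so for all $A$ in the generated $\sigma$-algebra. That $\sigma$-algebra contains $N^1,N^2,N^3$. Applying the identity three times and using \eqref{eq:fatou}, we obtain
\[
\limsup_n\mu(A\cup E_n)\le\mu(A\cup N^1\cup N^2\cup N^3)=\mu(A),\qquad A\in\mathcal S.
\]
Thus $E_n\in\W$ for large $n$. This contradiction proves the claim.

Let $\{A_1,A_2,\dots\}$ be an algebra generating $\cH$, and put $\W_0=\F$. By the claim, there are basic families $\W_n\subseteq\W(\{A_1,\dots,A_n\},1/n)$ such that the union of any three members of $\W_n$ lies in $\W_{n-1}$. Define $\varphi(E)=\inf\{2^{-n}:E\in\W_n\}$. Then $\varphi$ is increasing, $\varphi(\varnothing)=0$, and $\varphi(E_1\cup E_2\cup E_3)\le2\max_i\varphi(E_i)$.

The chain argument of \citet{F37} now gives $\varphi(E_1\cup\dots\cup E_k)\le2s$, where $s=\sum_i\varphi(E_i)$. Indeed, choose $j$ such that the sums over $i<j$ and over $i>j$ are both at most $s/2$. By induction on $k$, each of $\bigcup_{i<j}E_i$, $E_j$, and $\bigcup_{i>j}E_i$ has $\varphi$-value at most $s$. Consequently,
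\[
m_0(E)=\inf\Bigl\{\sum_{i=1}^k\varphi(E_i):k\in\N,\ E_i\in\F,\ E\subseteq E_1\cup\dots\cup E_k\Bigr\}
\]
satisfies $\varphi/2\le m_0\le\varphi$. It is increasing and subadditive, and $m_0(E_n)\to0$ when $E_n\downarrow\varnothing$, so it is continuous. If $m_0(N)=0$, then $N\in\W_n$ for all $n$. Hence $\mu(A\cup N)=\mu(A)$ for every $A=A_j$, and so for every $A\in\cH$. In particular $m_0(\Omega)>0$, and we take $m=m_0/m_0(\Omega)$.
\end{proof}

\begin{lemma}\label{le:sep}
Let $m$ be an atomless Maharam capacity.
\begin{enumerate}[(i)]
\item For each $\eta>0$, every event has a finite partition into events of capacity less than $\eta$. In particular, $m$ is fine.
\item There are an event $R\ne\Omega$, a number $\eps>0$, and events $B_n\subseteq R$, $n\in\N$, such that $m(B_n\setminus B_k)\ge\eps$ whenever $n\ne k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By repeated splitting, each nonnull event contains infinitely many disjoint nonnull events, and hence one of capacity in $(0,\eta)$. A maximal disjoint family of such subevents of a given event is countable and covers that event up to a null set. By continuity and subadditivity, finitely many of its members leave a remainder of capacity less than $\eta$.

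(ii) Let $m(E)>0$. The subevents of $E$, modulo null events, form an abelian group under symmetric difference, with invariant metric $m(A\triangle B)$. This group is not totally bounded. Otherwise its completion would be a nontrivial compact abelian group in which every element has order at most two. Continuous characters separate the points of a compact abelian group \citep{R62}, so there would be a nontrivial continuous character, necessarily with values in $\{-1,1\}$. It equals $1$ on all subevents of sufficiently small capacity. By (i), it equals $1$ on all subevents of $E$, and by density it is trivial, a contradiction.

There are therefore $\eps_E>0$ and events $C_n\subseteq E$ with $m(C_n\triangle C_k)\ge2\eps_E$ for $n\ne k$. By subadditivity and Ramsey's theorem, after passing to a subsequence we have $m(C_n\setminus C_k)\ge\eps_E$ either for all $n<k$ or for all $n>k$. Taking complements in $E$ exchanges the two alternatives, so either can be achieved.

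Partition $\Omega$ into three nonnull events. Choose a sequence $(C_n)$ of the first kind in the first event and a sequence $(C_n')$ of the second kind in the second. Let $R$ be the union of these two events, let $B_n=C_n\cup C_n'$, and let $\eps$ be the smaller of the two constants.
\end{proof}

\section{Proof accompanying Section \ref{sec:prelim}}

\begin{proof}[Proof of Proposition \ref{pr:basic}]
(i) The sets $\{c:c\succsim X\}$ and $\{c:X\succsim c\}$ are nonempty by (M), are closed by (C), and cover $\R$. They therefore intersect. By (SC), the intersection is a single point $V(X)$, and $V$ represents $\succsim$. By (C), the sets $\{V\ge c\}$ and $\{V\le c\}$ are closed under pointwise limits of bounded sequences. This gives the continuity of $V$, and the claim about $\nu$ follows.

(ii) Let \eqref{eq:rep} hold. Regularity follows from the properties of $\fD_\mu$ and $\gamma$. The function $h(c)=\gamma(\delta_c)$ is continuous and strictly increasing, and its range contains that of $\gamma$. Replacing $\gamma$ by $h^{-1}\circ\gamma$, we may assume that $\gamma$ is a certainty-equivalent statistic, so that $V=\gamma\circ\fD_\mu$. Then $\nu=\phi\circ\mu$ for the distortion function $\phi(p)=\gamma(p\delta_1+(1-p)\delta_0)$. Hence $\mu=\phi^{-1}\circ\nu$.

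For any distortion function $g$, define $T_g:\D\to\D$ by $S_{T_gQ}=g\circ S_Q$. This is an order isomorphism that fixes Dirac measures and is a homeomorphism of each $\D_k$. Since $\fD_{g\circ\mu}=T_g\circ\fD_\mu$, we have $V=(\gamma\circ T_g^{-1})\circ\fD_{g\circ\mu}$. So every distortion of $\mu$, including $\nu$, occurs in a representation with a certainty-equivalent statistic.
\end{proof}

\section{Proofs accompanying Section \ref{sec:general}}

\begin{lemma}\label{le:lcd}
A regular preference relation satisfies (LCD) if and only if the following holds. Whenever bounded sequences satisfy
\begin{equation}\label{eq:limits}
\fD_\nu(X_n)\to Q,\qquad\fD_\nu(Y_n)\to P,\qquad V(X_n)\to a,\qquad V(Y_n)\to b,
\end{equation}
the inequality $Q\ge P$ implies $a\ge b$, and $Q>P$ implies $a>b$.
\end{lemma}

\begin{proof}
Under \eqref{eq:limits}, $\bX\succsim\bY$ is equivalent to $a\ge b$. We show that $\bX\succsim^*\bY$ is equivalent to $Q\ge P$. If $Q\ge P$ and $x<y$, choose $z\in(x,y)$ at which $S_Q$ and $S_P$ are continuous. Then
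\[
\nu(X_n>x)-\nu(Y_n>y)\ge\nu(X_n>z)-\nu(Y_n>z)\to S_Q(z)-S_P(z)\ge0.
\]
Conversely, $\bX\succsim^*\bY$ gives $S_Q(x)\ge S_P(y)$ at common continuity points $x<y$, and right-continuity gives $Q\ge P$. Thus (LCD) implies the stated condition.

Now assume the condition, and let $\bX\succsim^*\bY$. This relation passes to subsequences. By compactness, every subsequence has a further subsequence satisfying \eqref{eq:limits}, for which $Q\ge P$ and so $a\ge b$. Hence $\bX\succsim\bY$.

Suppose also that $\bY\succsim^*\bX$ fails. Then there are $x<y$ and $\eta>0$ with $\nu(Y_n>x)\le\nu(X_n>y)-\eta$ along a subsequence. On a further subsequence satisfying \eqref{eq:limits}, we have $Q\ge P$ but not $P\ge Q$. So $a>b$, and $\bY\succsim\bX$ fails.
\end{proof}

For any regular preference relation, the set $\K$ satisfies the hypotheses of Lemma \ref{le:ext} with $k_0=1$. Indeed, $\fD_\nu(X_n)\to Q$ implies $\fD_\nu(t_k(X_n))\to\tau_kQ$. Therefore $\tau_k\K\subseteq\K$, and
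\begin{equation}\label{eq:K}
\K\cap\D_k\ \text{ is the closure of }\ \{\fD_\nu(X):\|X\|\le k\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:general}]
(ii)$\Rightarrow$(i). By Proposition \ref{pr:basic}, $\succsim$ is regular and $V=\gamma\circ\fD_\nu$ for a statistic $\gamma$. In \eqref{eq:limits} we have $a=\gamma(Q)$ and $b=\gamma(P)$, so Lemma \ref{le:lcd} gives (LCD).

(i)$\Rightarrow$(ii). For $Q\in\K$, choose a bounded sequence with $\fD_\nu(X_n)\to Q$, and put $\gamma_0(Q)=\lim V(X_n)$. Lemma \ref{le:lcd}, applied to subsequences with $P=Q$, shows that the limit exists and does not depend on the sequence. The same lemma shows that $\gamma_0$ is strictly increasing. Constant sequences give $V=\gamma_0\circ\fD_\nu$.

Let $Q_n\to Q$ in $\K\cap\D_k$. By \eqref{eq:K}, there are acts with $\|X_n\|\le k$ such that both $w(\fD_\nu(X_n),Q_n)$ and $|V(X_n)-\gamma_0(Q_n)|$ are less than $1/n$. Then $\fD_\nu(X_n)\to Q$, so $\gamma_0(Q_n)\to\gamma_0(Q)$. By Lemma \ref{le:ext}, $\gamma_0$ extends to a statistic.

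(ii)$\Rightarrow$(iii). Let \eqref{eq:rep} hold. For an event $E\subseteq\Omega\times[0,1]$ with sections $E_t=\{\omega:(\omega,t)\in E\}$, put $\bar\mu(E)=\int_0^1\mu(E_t)\dd t$. The integrand is measurable for finite unions of rectangles, and hence for all $E$ by the monotone class theorem. By dominated convergence, $\bar\mu$ is a continuous capacity. It satisfies $\bar\mu(A\times[0,1])=\mu(A)$ and agrees with Lebesgue measure on the second coordinate. Thus $\gamma\circ\fD_{\bar\mu}$ represents an extension of $\succsim$, which satisfies the five axioms by the theorem quoted in Section \ref{sec:source}.

(iii)$\Rightarrow$(ii). By the same theorem, the extension has a representation $(\gamma,\bar\mu)$. Take $\mu(A)=\bar\mu(A\times[0,1])$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ident}]
The set $\Gamma$ is nonempty by Proposition \ref{pr:basic}, and its members agree on $\K$ by continuity. Let $Q\in\D_{k_0}\setminus\K$. If $P\in\K$ and $P\le Q$, then $P\le\tau_{k_0}P\le Q$. Hence the maximum in the statement may be taken over a compact subset of $\K\cap\D_{k_0}$ containing $\delta_{-k_0}$. It is attained at some $P_1<Q$. Likewise, the minimum is attained at some $P_2>Q$. Every $\gamma\in\Gamma$ then satisfies $\gamma_0(P_1)<\gamma(Q)<\gamma_0(P_2)$.

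Conversely, assigning to $Q$ any value in this interval extends $\gamma_0$ to a strictly increasing function on $\K\cup\{Q\}$. The point $Q$ is isolated in $(\K\cup\{Q\})\cap\D_k$ for each $k\ge k_0$. Lemma \ref{le:ext} extends this function to a member of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spaces}]
The implication (i)$\Rightarrow$(ii) is trivial.

\medskip\noindent
(iii)$\Rightarrow$(i). Necessity of the axioms follows from Proposition \ref{pr:basic}. Let $\succsim$ be regular and satisfy (SCD). We show that every bounded sequence $(X_n)$ has a subsequence along which
\begin{equation}\label{eq:attain}
\fD_\nu(X_n)\to\fD_\nu(X)\quad\text{and}\quad V(X_n)\to V(X)\qquad\text{for some act }X.
\end{equation}
The limits in \eqref{eq:limits} are then attained by acts. So (SCD) gives (LCD) by Lemma \ref{le:lcd}, and Theorem \ref{th:general} applies.

Let $\cH=\sigma(X_1,X_2,\dots)$, and take $m$ from Lemma \ref{le:control} for $\nu$ and $\cH$. A maximal disjoint family of atoms of $m$ is countable. The complement $E$ of its union is null, since otherwise $m(\,\cdot\cap E)/m(E)$ would be an atomless Maharam capacity. On an atom $A$, an act $Z$ equals the constant $\inf\{x:m(A\cap\{Z>x\})=0\}$ outside a null event. A diagonal argument therefore gives a subsequence, still denoted by $(X_n)$, whose set $N$ of nonconvergence is null. Note that $N\in\cH$.

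Let $X=\limsup X_n$, and let $X_n'$ equal $X$ on $N$ and $X_n$ elsewhere. These acts are $\cH$-measurable, so
\[
\nu(X_n'>x)=\nu(\{X_n'>x\}\cup N)=\nu(\{X_n>x\}\cup N)=\nu(X_n>x),\qquad x\in\R.
\]
By (SCD), $V(X_n')=V(X_n)$. The bounded sequence $X_n'$ converges pointwise to $X$, which proves \eqref{eq:attain}.

\medskip\noindent
(ii)$\Rightarrow$(iii). Let $m$ be an atomless Maharam capacity. We construct a counterexample to (ii). Take $R$, $\eps$, and $(B_n)$ from Lemma \ref{le:sep}. Put $T=\Omega\setminus R$ and fix $\omega_0\in T$.

\medskip\noindent
\emph{Step 1: the capacity.} For $A\in\F$, define
\begin{align*}
u(A)&=\min\Bigl\{1,\ \eps^{-1}\inf_{n}\bigl[m((A\cap R)\setminus B_n)+1/n\bigr]\Bigr\},\\
v(A)&=\min\Bigl\{1,\ \eps^{-1}\inf_{n}\bigl[m(B_n\setminus A)+1/n\bigr]\Bigr\}.
\end{align*}
The function $u$ is increasing and $v$ is decreasing. Both are $\eps^{-1}$-Lipschitz for the pseudometric $m((A\triangle A')\cap R)$, and $u(B_n),v(B_n)\le1/(\eps n)$. Moreover,
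\begin{equation}\label{eq:uv}
u(A)=0\implies v(A)=1,\qquad v(A)=0\implies u(A)=1.
\end{equation}
To see this, note that for $n\ne k$,
\[
\eps\le m(B_n\setminus B_k)\le m(B_n\setminus A)+m((A\cap R)\setminus B_k).
\]
If $u(A)=0$, the last term tends to zero along a sequence of indices $k\to\infty$. So $m(B_n\setminus A)\ge\eps$ for all $n$, and $v(A)=1$. The other implication is symmetric. In particular, $u(\varnothing)=v(R)=0$ and $v(\varnothing)=u(R)=1$.

By Lemmas \ref{le:sep}(i) and \ref{le:diffuse}(i), there is a measurable $U:\Omega\to(0,1)$ with $m(U=t)=0$ for all $t$. Put $C_t=R\cap\{U\le t\}$. On $[0,1]$, the function $t\mapsto u(C_t)-v(C_t)$ increases continuously from $-1$ to $1$. All but countably many of its values are taken exactly once. Choose such a value $\theta\in(1/2,1)$, and let $t_0\in(0,1)$ be the point at which it is taken.

Define
\[
f_0=\tfrac12\bigl[1-v+(u-\theta)^+\bigr],\qquad f_1=\tfrac12\bigl[1+u-(v-\theta)^+\bigr],\qquad
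\nu(A)=\begin{cases}f_0(A),&\omega_0\notin A,\\ f_1(A),&\omega_0\in A.\end{cases}
\]
Both $f_0$ and $f_1$ are increasing and $\eps^{-1}$-Lipschitz for the same pseudometric, and
\begin{equation}\label{eq:gap}
f_1-f_0=\tfrac12\bigl[\min\{u,\theta\}+\min\{v,\theta\}\bigr]\ge0.
\end{equation}
Since $f_0(\varnothing)=0$ and $f_1(\Omega)=1$, the function $\nu$ is a continuous capacity.

If $f_1(A)-f_0(A)<1/4$, then $u(A),v(A)<1/2$ by \eqref{eq:gap}. By \eqref{eq:uv}, both are positive. Thus
\begin{equation}\label{eq:straddle}
f_1(A)-f_0(A)<\tfrac14\implies f_0(A)<\tfrac12<f_1(A).
\end{equation}
For an act $X$, let $A=\{X>X(\omega_0)\}$. Then $\nu(A)=f_0(A)$ and $\nu(X\ge X(\omega_0))\ge f_1(A)$. So if $\fD_\nu(X)$ has no atom of mass at least $1/4$, then
\begin{equation}\label{eq:median}
\nu(X>X(\omega_0))<\tfrac12<\nu(X\ge X(\omega_0)).
\end{equation}

\medskip\noindent
\emph{Step 2: the preference relation.} Let $Q^*$ be uniform on $[-2,-1]\cup[1,2]$, and let $\lambda(Q)=(1/64-w(Q,Q^*))^+$. The function $S_{Q^*}$ is $1/2$-Lipschitz. If $Q$ has an atom of mass at least $1/4$ at $z$, then $|S_Q(x)-S_{Q^*}(x)|\ge1/8-|x-z|/2$ on one side of $z$. Integrating gives $w(Q,Q^*)\ge1/64$, so $\lambda(Q)=0$.

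Fix a continuous strictly increasing $\psi:\R\to[0,1/2]$, and let $\succsim$ be represented by
\[
V(X)=\E(\fD_\nu(X))+\lambda(\fD_\nu(X))\,\psi(X(\omega_0)).
\]
This functional is continuous along bounded pointwise convergent sequences. The second term vanishes on constants and indicators. So $V(c)=c$ and $V(\id_A)=\nu(A)$, in agreement with our notation.

Suppose that $Q=\fD_\nu(X)\ge P=\fD_\nu(Y)$. Then $\E(Q)-\E(P)=w(P,Q)$ and $|\lambda(Q)-\lambda(P)|\le w(P,Q)$. With $\ell=\min\{\lambda(P),\lambda(Q)\}$, it follows that
\[
V(X)-V(Y)\ge\tfrac12w(P,Q)+\ell\,\bigl[\psi(X(\omega_0))-\psi(Y(\omega_0))\bigr].
\]
If $\ell>0$, then \eqref{eq:median} holds for both acts, and so $X(\omega_0)\ge Y(\omega_0)$. Otherwise we would have
\[
\tfrac12>\nu(X>X(\omega_0))\ge\nu(Y>X(\omega_0))\ge\nu(Y\ge Y(\omega_0))>\tfrac12.
\]
Hence $V(X)-V(Y)\ge w(P,Q)/2$ in all cases. Thus $\succsim$ is regular and satisfies (SCD).

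\medskip\noindent
\emph{Step 3: two sequences of acts.} Let $n$ satisfy $1/(\eps n)<1/4$. By Lemma \ref{le:sep}(i), there is a partition $E_1,\dots,E_k$ of $\Omega$ such that, for some $j$,
\[
E_1\cup\dots\cup E_j=B_n,\qquad E_{j+1}=T,\qquad m(E_i)<1/n\ \text{ for }i\ne j+1.
\]
Put $p_0=0$ and $p_i=\nu(E_1\cup\dots\cup E_i)$. Every increment $p_i-p_{i-1}$ is at most $1/(\eps n)$. This follows from the Lipschitz property if $i\ne j+1$, and from \eqref{eq:gap} if $i=j+1$. By \eqref{eq:straddle}, $p_j<1/2<p_{j+1}$. In particular, $\nu(B_n)$ and $\nu(B_n\cup T)$ both tend to $1/2$.

Let $X_n=1$ and $Y_n=-1$ on $T$. On the other cells $E_i$, put
\[
X_n=Y_n=\begin{cases}2-2p_i\in(1,2],& i\le j,\\ -2p_i\in[-2,-1),& i>j+1.\end{cases}
\]
For $x\in[1,2)$, both acts exceed $x$ exactly on the cells with $p_i<(2-x)/2=S_{Q^*}(x)$. For $x\in[-2,-1)$, both exceed $x$ exactly on the cells with $i\le j+1$ or $p_i<-x/2=S_{Q^*}(x)$. For $x\in[-1,1)$, we have $S_{Q^*}(x)=1/2$ and
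\begin{equation}\label{eq:middle}
\{X_n>x\}=B_n\cup T,\qquad\{Y_n>x\}=B_n.
\end{equation}
Thus the survival functions of $\fD_\nu(X_n)$ and $\fD_\nu(Y_n)$ are uniformly within $1/(\eps n)$ of $S_{Q^*}$. It follows that $V(X_n)\to\psi(1)/64$ and $V(Y_n)\to\psi(-1)/64$. So there are constants $a<b$ such that
\begin{equation}\label{eq:apart}
X_n\succ b\succ a\succ Y_n\qquad\text{for all large }n.
\end{equation}

\medskip\noindent
\emph{Step 4: no representation exists.} Suppose that \eqref{eq:rep} holds for a weak statistic $\gamma$ and a continuous capacity $\mu$. Since $\gamma$ is increasing, $\nu(A)<\nu(B)$ implies $\mu(A)<\mu(B)$.

We have $2f_0-1=\max\{u-v-\theta,-v\}$. This is positive when $u-v>\theta$. It is negative when $u-v<\theta$, because then $v>0$ by \eqref{eq:uv}. Let $N=R\cap\{U=t_0\}$. Since $m(N)=0$, for $s<t_0<t$ we get
\[
\nu(C_s\cup N)=f_0(C_s)<\tfrac12<f_0(C_t)=\nu(C_t).
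\]
Consequently, for all large $n$,
\[
\mu(C_s\cup N)\le\mu(B_n)\le\mu(B_n\cup T)\le\mu(C_t).
\]
As $s\uparrow t_0$ and $t\downarrow t_0$, the outer terms both tend to $\mu(C_{t_0})$. The level sets of $X_n$ and $Y_n$ differ only as in \eqref{eq:middle}, so
\[
w(\fD_\mu(X_n),\fD_\mu(Y_n))=2\bigl(\mu(B_n\cup T)-\mu(B_n)\bigr)\to0.
\]
Since $\gamma$ is uniformly continuous on $\D_2$, we obtain $\gamma(\fD_\mu(X_n))-\gamma(\fD_\mu(Y_n))\to0$. By \eqref{eq:apart}, this difference is eventually at least $\gamma(\delta_b)-\gamma(\delta_a)>0$. This contradiction shows that (ii) fails.

\medskip
Finally, an uncountable standard Borel space carries an atomless probability measure. On a countable one, countable subadditivity forces every Maharam capacity to be positive on some singleton, which is then an atom.
\end{proof}

\section{Proofs accompanying Section \ref{sec:rich}}

\begin{proof}[Proof of Proposition \ref{pr:scale}]
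Since $U$ is a scale, the survival function $S$ of $\fD_\nu(U)$ is continuous. Put $W=1-S(U)$. Then $\fD_\nu(W)=(1-S)_\#\fD_\nu(U)$ is uniform on $[0,1]$, so $\nu(W>s)=\nu(W\ge s)=1-s$ for $s\in[0,1]$. If $f:[0,1]\to\R$ is increasing, each event $\{f(W)>x\}$ has one of these two forms. Therefore $\fD_\nu(f(W))$ is the law of $f$ under Lebesgue measure.

Let $q_Q$ be the left-continuous quantile function of $Q$ on $(0,1)$, extended to $[0,1]$ by its limits. Then $\fD_\nu(q_Q(W))=Q$. So $\fD_\nu$ is onto, and at most one $\gamma$ satisfies $V=\gamma\circ\fD_\nu$. Such a representation clearly implies (CD).

Assume (CD), and put $\gamma(Q)=V(q_Q(W))$. Then $V=\gamma\circ\fD_\nu$ by (CD), and $\gamma$ is increasing by (M). Let $Q_n\to Q$. The function $\bar q=\limsup q_{Q_n}$ is increasing and equals $q_Q$ almost everywhere. Hence $V(\bar q(W))=\gamma(Q)$, and
\[
\limsup_n\gamma(Q_n)\le\lim_nV\Bigl(\sup_{k\ge n}q_{Q_k}(W)\Bigr)=V(\bar q(W))=\gamma(Q).
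\]
The same argument with lower limits gives $\liminf\gamma(Q_n)\ge\gamma(Q)$. So $\gamma$ is a weak statistic.

Finally, $Q>P$ implies $q_Q(W)\succ^*q_P(W)$, and both acts are increasing functions of $U$. The condition in the last sentence of the proposition therefore makes $\gamma$ strictly increasing. Its necessity is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:swap}]
Suppose that the representation holds. By Proposition \ref{pr:basic}, $\succsim$ is regular and satisfies (SCD). If $X$ and $Y$ differ by an $(x,y)$-swap, then $\{X>z\}=\{Y>z\}$ for $z\notin[y,x)$. For $z\in[y,x)$, these events are $\{X\ge x\}$ and $\{Y\ge x\}$. So (SCD) implies (AS). The betting capacity is a distortion of $\mu$ and hence convex-ranged. Lemma \ref{le:diffuse}(ii) gives (F).

Conversely, assume the five axioms, so that $\nu$ is fine. Consider an act
\[
c+\sum_{i=1}^ka_i\id_{A_i},\qquad a_i>0,\quad A_1\subseteq\dots\subseteq A_k.
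\]
Replacing a single $A_i$ by another event, while keeping the events nested, is an $(x,y)$-swap with $x=c+a_i+\dots+a_k$ and $y=x-a_i$. The event on which the act pays at least $x$ is $A_i$. By (AS), such a replacement preserves the value of the act if it preserves $\nu(A_i)$.

We now prove (CD). First let $X\simeq^*Y$ be finite-valued, and let $x_0>\dots>x_k$ list the values taken by either act. The case $k=0$ is trivial. Otherwise put $a_i=x_{i-1}-x_i$, $A_i=\{X>x_i\}$, and $B_i=\{Y>x_i\}$ for $i=1,\dots,k$. Then
\[
X=x_k+\sum_{i=1}^ka_i\id_{A_i},\qquad Y=x_k+\sum_{i=1}^ka_i\id_{B_i},\qquad\nu(A_i)=\nu(B_i)=:p_i.
\]
If $p_i=p_{i+1}$, replace $A_{i+1}$ by $A_i$ and $B_{i+1}$ by $B_i$, and merge the two terms in each sum. This changes neither value, and the two sums still have the same coefficients. We may thus assume that the $p_i$ are strictly increasing. Lemma \ref{le:link}, with $L=\varnothing$, leads from $(A_i)$ to $(B_i)$ by finitely many value-preserving replacements. Hence $X\simeq Y$.

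For arbitrary $X\simeq^*Y$, put $X_n=\lceil nX\rceil/n$ and $Y_n=\lceil nY\rceil/n$. Since $\{X_n>x\}=\{X>\lfloor nx\rfloor/n\}$, and likewise for $Y$, we have $X_n\simeq^*Y_n$. So $V(X_n)=V(Y_n)$, and letting $n\to\infty$ proves (CD).

Lemma \ref{le:diffuse}(i) provides a scale. By Proposition \ref{pr:scale}, $V=\gamma\circ\fD_\nu$ for a weak statistic $\gamma$. To show that $\gamma$ is strictly increasing, let $Q>P$. By right-continuity, there are $y<x$ with $S_P(y)<S_Q(x)$. With $W$ as in the proof of Proposition \ref{pr:scale}, put
\[
Z=q_P(W),\qquad A=\{Z>y\},\qquad B=\{W>1-S_Q(x)\}.
\]
The event $B$ and the events $\{Z>z\}$ are upper level sets of $W$, so they are nested. Since $\nu(A)=S_P(y)<S_Q(x)=\nu(B)$, we have $A\subseteq B$. Let $X$ equal $\max\{Z,x\}$ on $B$ and $Z$ elsewhere. Let $Y$ equal $y$ on $B\setminus A$ and $X$ elsewhere. Then $Y\ge Z$, and $X$ and $Y$ differ by an $(x,y)$-swap with $\{X\ge x\}=B$ and $\{Y\ge x\}=A$. Axiom (AS) gives $X\succ Y$.

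For $z\ge x$ we have $\nu(X>z)=S_P(z)$, and for $z<x$ we have $\nu(X>z)=\max\{S_P(z),S_Q(x)\}$. Both are at most $S_Q(z)$, so $\fD_\nu(X)\le Q$. Therefore
\[
\gamma(Q)\ge V(X)>V(Y)\ge V(Z)=\gamma(P).
\]
Thus $\gamma$ is a statistic, and $\nu$ is convex-ranged by Lemma \ref{le:diffuse}(ii). Uniqueness of the capacity up to a distortion follows from Proposition \ref{pr:basic}. For each distortion $\mu$ of $\nu$, the mapping $\fD_\mu$ is onto, so the corresponding statistic is ordinally unique.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Balcar et al.(1998)]{BGJ98}
Balcar, B., G{\l}\'owczy\'nski, W. and Jech, T. (1998). The sequential topology on complete Boolean algebras. \emph{Fundamenta Mathematicae}, 155, 59--78.

\bibitem[Balcar and Hu\v{s}ek(2001)]{BH01}
Balcar, B. and Hu\v{s}ek, M. (2001). Sequential continuity and submeasurable cardinals. \emph{Topology and its Applications}, 111, 49--58.

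\bibitem[Egozcue(2026)]{E26}
Egozcue, M. (2026). Revealed preference and probabilistic sophistication on general state spaces: A cumulative dominance approach. arXiv:2612.26473.

\bibitem[Ellsberg(1961)]{E61}
Ellsberg, D. (1961). Risk, ambiguity, and the Savage axioms. \emph{Quarterly Journal of Economics}, 75, 643--669.

\bibitem[Evren and H\"usseinov(2021)]{EH21}
Evren, \"O. and H\"usseinov, F. (2021). Extension of monotonic functions and representation of preferences. \emph{Mathematics of Operations Research}, 46, 1430--1451.

\bibitem[Frink(1937)]{F37}
Frink, A. H. (1937). Distance functions and the metrization problem. \emph{Bulletin of the American Mathematical Society}, 43, 133--142.

\bibitem[Gilboa(1987)]{G87}
Gilboa, I. (1987). Expected utility with purely subjective non-additive probabilities. \emph{Journal of Mathematical Economics}, 16, 65--88.

\bibitem[Machina and Schmeidler(1992)]{MS92}
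Machina, M. J. and Schmeidler, D. (1992). A more robust definition of subjective probability. \emph{Econometrica}, 60, 745--780.

\bibitem[Nachbin(1965)]{N65}
Nachbin, L. (1965). \emph{Topology and Order}. Van Nostrand.

\bibitem[Ozbek(2026)]{O26}
Ozbek, K. (2026). Utility-level-dependent ambiguity. arXiv:2609.11748.

\bibitem[Rudin(1962)]{R62}
Rudin, W. (1962). \emph{Fourier Analysis on Groups}. Interscience.

\bibitem[Sarin and Wakker(1992)]{SW92}
Sarin, R. and Wakker, P. P. (1992). A simple axiomatization of nonadditive expected utility. \emph{Econometrica}, 60, 1255--1272.

\bibitem[Sarin and Wakker(1994)]{SW94}
Sarin, R. and Wakker, P. P. (1994). A general result for quantifying beliefs. \emph{Econometrica}, 62, 683--685.

\bibitem[Sarin and Wakker(2000)]{SW00}
Sarin, R. and Wakker, P. P. (2000). Cumulative dominance and probabilistic sophistication. \emph{Mathematical Social Sciences}, 40, 191--196.

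\bibitem[Savage(1954)]{S54}
Savage, L. J. (1954). \emph{The Foundations of Statistics}. Wiley.

\bibitem[Schmeidler(1989)]{S89}
Schmeidler, D. (1989). Subjective probability and expected utility without additivity. \emph{Econometrica}, 57, 571--587.

\bibitem[Van Oosten and Wang(2025a)]{VW25a}
Van Oosten, Z. and Wang, R. (2025a). Aggregate then evaluate. arXiv:2512.03396.

\bibitem[Van Oosten and Wang(2025b)]{VW25b}
Van Oosten, Z. and Wang, R. (2025b). Choquet rank-dependent utility with an exogenous unambiguous source. arXiv:2509.10788.

\end{thebibliography}

\end{document}
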